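\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,bm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Fl}{\mathbf{Fl}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bOm}{\bm{\Omega}}
\newcommand{\triple}{{\bm{\tau}}}
\newcommand{\ctop}{c_{\mathrm{top}}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1.}}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Res}{Res}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[A fixed-point proof of the vexillary formulas]{A fixed-point proof of the K-theoretic formulas for vexillary degeneracy loci}
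\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Anderson's determinantal and Pfaffian formulas for vexillary degeneracy loci in connective $K$-theory. All four classical types follow from one sum over torus-fixed points, evaluated by partial fractions. The proof needs no relations among Chern classes and no computation on quadric bundles. The Euler class terms of type D appear as residues at the origin.
\end{abstract}

\maketitle

\section*{Introduction}

Let $E_\bullet$ and $F_\bullet$ be flags in a vector bundle $V$ on a variety $X$. One would like to express, in terms of Chern classes, the class of the locus $\Omega$ where $\dim(E_i\cap F_i)\geq k_i$ for every $i$. In cohomology the answer is a determinant, found in increasing generality by Giambelli, Porteous, Kempf and Laksov \cite{kl}, and Fulton \cite{f}. When $V$ carries a symplectic or quadratic form and the flags are isotropic, the answer is a Pfaffian; see Kazarian \cite{k} and Anderson and Fulton \cite{af1,af2}.

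In $K$-theory, Hudson, Ikeda, Matsumura, and Naruse found such formulas for Grassmannian loci of types A, B, and C \cite{himn}, and Hudson and Matsumura treated vexillary loci of type A \cite{hm}. Anderson proved formulas for vexillary loci of all classical types \cite[Theorems 1--4]{a}.

The aim of this article is a simpler proof of these four theorems. It is enough to check them at a torus-fixed point $x$ of a flag variety. There we will find that, in every type,
\[
 [\Omega]|_x=\sum_{a_1,\ldots,a_r} w_1(a_1)\cdots w_r(a_r)\prod_{k<l}H(t_{a_k},t_{a_l}).
\]
Here $t_{a_k}$ runs over the nonzero poles of a generating function for Chern classes, and $w_k(a_k)$ is the residue at that pole. The kernel $H(y,t)$ is $1-y/t$ in type A, and $(t-y)/(t+y+yt)$ in the other types. The identities of Vandermonde and Schur turn the sum into a determinant or a Pfaffian, and the residue theorem identifies the entries.

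The proof in \cite{a} passes through four cases of increasing generality, and it needs three further ingredients outside type A. The first is a set of quadratic relations among Chern classes, used to pass from $k_i=i$ to arbitrary $k_i$ (Lemmas 2.1 and 4.2 there). The second is the class of the locus where an isotropic line lies in an isotropic subbundle of an orthogonal bundle (Lemmas 3.1 and 4.1). This is quoted from \cite{himn} in type B, and in type D it rests on an appendix about Euler classes and quadric bundles. The third is a Pfaffian identity for operators involving idempotents, which comes from \cite[Appendix A]{af2} and a computer calculation.

None of these is needed here. Arbitrary $k_i$ are handled from the start, by expanding a Vandermonde determinant. The form on $V$ enters the sum only by removing $\bigwedge^2D^*$ or $\Sym^2D^*$ from one tangent space. Our geometric inputs are the splitting principle, rational singularities of Schubert varieties, and the localization formula, all of which are also used in \cite{a}.

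The tools are not new. The resolution is the partial flag version of those in \cite{kl,k}. Localizing on a resolution and passing to residues is the method of B\'erczi and Szenes \cite{bs}, developed in $K$-theory by Rim\'anyi and Szenes \cite{rs}. Related pushforward formulas, including the classical use of a staircase monomial to pass between partial and complete flags, can be found in \cite{dp,nn}. Sums like the one above define the $GP$- and $GQ$-functions of Ikeda and Naruse, who identified them with Schubert classes on maximal isotropic Grassmannians by localization \cite{in}. Moving a sum inside a Pfaffian is de Bruijn's device \cite{db}. Our contribution is to combine these so that the entries of \cite{a}, Euler classes included, can be read off directly.

Theorems~\ref{t.A}--\ref{t.D} are numbered as in \cite{a}. In type D, the printed entries for matrices of odd size need a change of sign. We prove the corrected statement, and check in Remark~\ref{r.sign} that it agrees with the raising operator formula established in \cite{a}. We do not treat the extensions to coisotropic conditions sketched in \cite[\S5]{a}.

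\smallskip
\noindent
{\it Conventions.} The variety $X$ is irreducible, over an algebraically closed field, and a form is nondegenerate if it identifies $V$ with $V^*$. We work in connective $K$-theory $CK^*(X)$, where $c_1(L\otimes L')=c_1(L)+c_1(L')+\beta c_1(L)c_1(L')$. Setting $\beta=-1$ gives $K$-theory, with $c_1(L)=1-[L^*]$. As in \cite[Remark 1.3]{a}, the class of a degeneracy locus is the pullback of the class of the universal locus in the flag bundle, along the section given by $E_\bullet$. If $X$ is singular, the formulas are to be capped with $[X]$. Appendix~\ref{s.app} states the standard results we quote and proves two routine lemmas.

\section{Type A degeneracy loci}\label{s.A}

We start with notation common to all types. We are given subbundles
\[
 E_1\subseteq\cdots\subseteq E_s\subseteq V \qquad\text{and}\qquad F_1\subseteq\cdots\subseteq F_s\subseteq V,
\]
and integers $0=k_0<k_1<\cdots<k_s=r$ such that
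\begin{equation}\label{e.vex}
 k_i-k_{i-1}\leq \rk(E_i/E_{i-1})+\rk(F_i/F_{i-1}) \qquad\text{for } 2\leq i\leq s.
\end{equation}
The $k_i$ and the two sequences of ranks form a {\bf triple} $\triple$, with locus
\[
 \Omega_\triple=\{x\in X \mid \dim(E_i\cap F_i)\geq k_i \text{ for all } i\}.
\]
The $i$th {\bf block} is the set of $k$ with $k_{i-1}<k\leq k_i$. For $k$ in this block, put
\[
 \bar k=k_i,\qquad \mu_k=\rk(V-E_i-F_i),\qquad c(k)=c(V-E_i-F_i).
\]
Let $T_k$ be the operator which adds one to the index of $c(k)$. Each type comes with integers $\lambda_k$ and power series $g_k(t)$, and we write
\[
 C_m(k)=g_k(T_k)\cdot c_m(k)\qquad\text{for } m\in\ZZ .
\]

In type A, let $n=\rk V$, $p_i=\rk E_i$, and $q_i=\rk(V/F_i)$, and set
\[
 \lambda_k=q_i-p_i+k_i=\mu_k+\bar k,\qquad g_k(t)=(1-\beta t)^{-\lambda_k}.
\]
Condition \eqref{e.vex} says that $\lambda$ is weakly decreasing. We also require $\lambda_r\geq0$, so that $\lambda$ is a partition.

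\begin{thm}\label{t.A}
In $CK^*(X)$,
\[
 [\Omega_\triple]=\det\left(\sum_{m\geq0}\binom{\lambda_k+m-1}{m}\beta^m c_{\lambda_k-k+l+m}(k)\right)_{1\leq k,l\leq r}.
\]
\end{thm}

\noindent
The $(k,l)$ entry is $C_{\lambda_k-k+l}(k)$.

\begin{proof}
By Lemma~\ref{l.reduce}, we may take $V$ to be a vector space, $F_\bullet$ a coordinate flag, and $X$ the variety $\Fl$ of all flags $E_\bullet$. We may then set $\beta=-1$ and compare the two sides in torus-equivariant $K$-theory, at a fixed point $x$. Write $\Omega\subseteq\Fl$ for the locus.

The torus $\TT$ acts on $V$ with distinct characters, and we identify a coordinate subspace with its set of characters. For a character $a$, put
\[
 z_a=a^{-1},\qquad t_a=z_a-1=-c_1(a).
\]
We compute in the completion $\Lambda$ of $R(\TT)_\QQ$ at the augmentation ideal, and in its fraction field. This $\Lambda$ is a power series ring, and its maximal ideal $\mm$ contains every $t_a$. The top Chern class $\ctop$ is extended multiplicatively to virtual representations. Note that
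\begin{equation}\label{e.hom}
 c_1(\Hom(a,b))=1-a/b=(t_a-t_b)/z_a .
\end{equation}

\step{Resolution}
Let $\bD$ be the variety of flags $D_1\subset\cdots\subset D_s$ in $V$ with $\dim D_i=k_i$, and set
\[
 Y=\{D_\bullet \mid D_i\subseteq F_i\},\qquad
 \Gamma=\{(E_\bullet,D_\bullet)\mid D_i\subseteq E_i\},\qquad
 Z=\Gamma\times_{\bD}Y .
\]
The projection $\pi\colon Z\to\Fl$ has image $\Omega$. Suppose for the moment that $Z$ is nonempty. Choosing $D_1$, then $D_2/D_1$, and so on, exhibits $Y$ and $\Gamma\to\Fl$ as towers of Grassmann bundles. The map $\Gamma\to\bD$ is locally trivial, since it is an equivariant map to a flag variety. Hence $Z$ is smooth and irreducible.

Over the open subset of $\Omega$ where $\dim(E_i\cap F_i)=k_i$ for all $i$, the map $\pi$ has the inverse $D_i=E_i\cap F_i$. This subset is nonempty by Lemma~\ref{l.point}. So $\pi_*[\OO_Z]=[\OO_\Omega]$ by fact (a) of Appendix~\ref{s.app}, and the localization formula (b) gives
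\begin{equation}\label{e.loc}
 [\Omega]|_x=\sum_{D}\ctop(N_D),\qquad N_D=\cT\Fl-\cT Z .
\end{equation}
The sum is over coordinate flags with $D_i\subseteq E_i\cap F_i$, and $\cT$ denotes the tangent space at the corresponding point. (If $Z$ is empty, both sides are zero.) Since $\cT Z=\cT\Gamma+\cT Y-\cT\bD$, we have
\begin{equation}\label{e.N}
\begin{aligned}
 N_D&=\cT\bD-\cT_{\Gamma/\Fl}-\cT Y\\
 &=\sum_{i=1}^s\Hom(D_i/D_{i-1},\ V/D_i-E_i/D_i-F_i/D_i).
\end{aligned}
\end{equation}
In particular $\codim\Omega=\sum_k(\mu_k+\bar k)=|\lambda|$. This is the degree of the formula, as Lemma~\ref{l.reduce} requires.

\step{Summation}
For $k$ in the $i$th block, let $S_k=E_i\cap F_i$, and let
\[
 P_k(t)=\frac{\prod_{b\in V\smallsetminus(E_i\cup F_i)}(t-t_b)}{\prod_{b\in S_k}(t-t_b)}
 =t^{\mu_k}\sum_{m\geq0}c_m(k)\,t^{-m}.
\]
For $a\in S_k$, let $\rho_k(a)$ be the residue of $P_k$ at $t=t_a$.

Given $D$, list its characters as $a_1,\ldots,a_r$ so that the first $k_i$ make up $D_i$. Abbreviate $t_k=t_{a_k}$ and $z_k=z_{a_k}$. By \eqref{e.hom} and \eqref{e.N},
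\begin{align*}
 \ctop(N_D)&=\prod_{k}\Big(z_k^{-\mu_k-\bar k}\rho_k(a_k)\prod_{l\leq\bar k,\ l\neq k}(t_k-t_l)\Big)\\
 &=\Big(\prod_k z_k^{-\mu_k-\bar k}\rho_k(a_k)\prod_{k<l}(t_l-t_k)\Big)\cdot\prod_{k<l\leq\bar k}(t_k-t_l).
\end{align*}
Consider permutations of the $a_k$ within blocks. In the second line, the first factor is antisymmetric under these. The second factor is a product of Vandermonde determinants, one for each block, so it is the antisymmetrization of $\prod_k t_k^{\bar k-k}$. Expanding it therefore turns the sum over flags $D$ into a sum over lists:
\begin{equation}\label{e.sum}
 [\Omega]|_x=\sum_{a_1\in S_1,\ldots,a_r\in S_r}\ \prod_k z_k^{-\mu_k-\bar k}\,t_k^{\bar k-k}\rho_k(a_k)\prod_{k<l}(t_l-t_k).
\end{equation}
Lists with a repetition have been included, since they contribute zero.

\step{Residues}
We expand functions of $t$ in the ring $\varprojlim_j(\Lambda/\mm^j)((t))$, where $(t-y)^{-1}=\sum_{u\geq0}y^ut^{-u-1}$ for $y\in\mm$. Write $\Res$ for the coefficient of $t^{-1}$. For $f\in\Lambda[[t]]$ we have $\Res f(t)/(t-y)=f(y)$. Partial fractions then give the residue theorem: for distinct $y_1,\ldots,y_m\in\mm$,
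\begin{equation}\label{e.res}
 \Res\frac{f(t)}{\prod_j(t-y_j)}=\sum_j\frac{f(y_j)}{\prod_{h\neq j}(y_j-y_h)}.
\end{equation}
In every type we apply this to
\begin{equation}\label{e.omega}
 \omega_k(t)=g_k(t)\,t^{\lambda_k-\mu_k-1}P_k(t)=\sum_{u\in\ZZ}C_{\lambda_k+u}(k)\,t^{-u-1}.
\end{equation}
Its residue at $t_a$, for $a\in S_k$, is
\[
 w_k(a)=g_k(t_a)\,t_a^{\lambda_k-\mu_k-1}\rho_k(a).
\]

In type A, the $k$th factor of the first product in \eqref{e.sum} is $w_k(a_k)\,t_k^{1-k}$, and the second product is $\det(t_k^{l-1})$. By linearity in each row,
\[
 [\Omega]|_x=\det\Big(\sum_{a\in S_k}w_k(a)\,t_a^{l-k}\Big).
\]
The function $t^{l-k}\omega_k$ has no pole at $0$, because $l-k+\bar k-1\geq0$. So by \eqref{e.res}, the $(k,l)$ entry is $\Res t^{l-k}\omega_k=C_{\lambda_k-k+l}(k)$.
\end{proof}

\section{Type C degeneracy loci}\label{s.C}

Now $V$ is symplectic of rank $2n$. The bundles $E_i$ and $F_i$ are isotropic, of ranks $n+1-p_i$ and $n+1-q_i$, and \eqref{e.vex} holds. For $k$ in the $i$th block, set
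\[
 \lambda_k=p_i+q_i-1+k_i-k=\mu_k+1+\bar k-k,\qquad g_k(t)=(1-\beta t)^{r-k-\lambda_k}.
\]
Let
\[
 H(y,t)=\frac{t-y}{t+y-\beta yt},
\]
expanded in powers of $y$. With $R_{kl}=T_k/T_l$, the operator $H(T_k,T_l)$ is the raising operator $(1-R_{kl})/(1+R_{kl}-\beta T_k)$.

We write $\Pf(m_{kl})$ for the Pfaffian of the skew-symmetric matrix with entries $m_{kl}$ for $k<l$. The indices run from $1$ to $r$ if $r$ is even, and from $0$ to $r$ if $r$ is odd.

\begin{thm}\label{t.C}
In $CK^*(X)$, we have $[\Omega_\triple]=\Pf(m_{kl})$, where
\begin{equation}\label{e.mC}
 m_{kl}=H(T_k,T_l)\cdot C_{\lambda_k}(k)\,C_{\lambda_l}(l)\quad(0<k<l),\qquad m_{0l}=C_{\lambda_l}(l).
\end{equation}
\end{thm}

\begin{proof}
Repeat the argument of \S\ref{s.A}, with $\Fl$ and $\bD$ now parametrizing isotropic flags. Subspaces of $E_i$ and $F_i$ are automatically isotropic, so $Y$ and $\Gamma\to\Fl$ are the same towers as before. The only change is that $\bD$ is cut out transversally, in the variety of all flags, by a section of $\bigwedge^2D_s^*$. Thus $\bigwedge^2D_s^*$ is subtracted from \eqref{e.N}.

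The codimension becomes $\sum(\mu_k+\bar k)-\binom r2=|\lambda|$, and each term of \eqref{e.sum} is multiplied by the symmetric factor
\[
 \frac{1}{\ctop(\bigwedge^2D_s^*)}=\prod_{k<l}\frac{1}{1-a_ka_l}=\frac{\prod_k z_k^{r-1}}{\prod_{k<l}(t_k+t_l+t_kt_l)}.
\]
An isotropic subspace never contains both $a$ and $a^{-1}$, so the denominators are nonzero, even for lists with repetitions. Since $r-1-\mu_k-\bar k=r-k-\lambda_k$ and $\bar k-k=\lambda_k-\mu_k-1$, we obtain
\begin{equation}\label{e.sumH}
 [\Omega]|_x=\sum_{a_1\in S_1,\ldots,a_r\in S_r}\ \prod_k w_k(a_k)\prod_{k<l}H(t_k,t_l).
\end{equation}
No $\omega_k$ has a pole at $0$, so the next lemma completes the proof.
\end{proof}

The lemma allows a pole at the origin, for use in the orthogonal types. As above, $\beta=-1$ and the $E_i$ and $F_i$ are isotropic coordinate subspaces.

\begin{lemma}\label{l.pf}
Suppose each $\omega_k$ has at most a simple pole at $t=0$, with residue $\eta_k$. Then the sum in \eqref{e.sumH} equals $\Pf(m_{kl})$, where
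\begin{equation}\label{e.m}
\begin{aligned}
 m_{kl}&=H(T_k,T_l)\cdot C_{\lambda_k}(k)\,C_{\lambda_l}(l)+\eta_l\,C_{\lambda_k}(k)-\eta_k\,C_{\lambda_l}(l)-\eta_k\eta_l,\\
 m_{0l}&=C_{\lambda_l}(l)-\eta_l.
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
For an even number of variables, Schur's identity (see \cite[\S4]{knuth}) says
\[
 \prod_{k<l}\frac{u_l-u_k}{u_l+u_k}=\Pf\Big(\frac{u_l-u_k}{u_l+u_k}\Big).
\]
Substituting $u_k=t_k/(2+t_k)$ gives $\prod_{k<l}H(t_k,t_l)=\Pf(H(t_k,t_l))$. When $r$ is odd, we adjoin $t_0=0$ and use $H(0,t)=1$. Each index occurs exactly once in each term of a Pfaffian, so the sum in \eqref{e.sumH} is the Pfaffian with entries
\[
 m'_{kl}=\sum_{a\in S_k}\sum_{b\in S_l}w_k(a)\,w_l(b)\,H(t_a,t_b),\qquad m'_{0l}=\sum_{b\in S_l}w_l(b).
\]

By \eqref{e.res}, for any $f\in\Lambda[[t]]$,
\begin{equation}\label{e.one}
 \sum_{a\in S_k}w_k(a)f(t_a)=\Res(f\omega_k)-\eta_kf(0).
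\end{equation}
Taking $f=1$ shows that $m'_{0l}=m_{0l}$.

Now fix $a\in S_k$. We have
\[
 H(t_a,t)=\frac{t-t_a}{z_a\,(t-t_{a^{-1}})}.
\]
Since $a$ lies in both $E_s$ and $F_s$, isotropy shows that $a^{-1}$ lies in neither. So $t-t_{a^{-1}}$ is a factor of the numerator of $P_l$, and multiplying $\omega_l$ by $H(t_a,t)$ creates no new pole. As $H(t_a,0)=-1$, formula \eqref{e.res} gives
\[
 \sum_{b\in S_l}w_l(b)H(t_a,t_b)=\psi(t_a)+\eta_l,
\]
where $\psi(y)=\Res_t\big(H(y,t)\,\omega_l(t)\big)\in\Lambda[[y]]$. Applying \eqref{e.one} with $f=\psi+\eta_l$, we find
\[
 m'_{kl}=\Res(\psi\,\omega_k)+\eta_l\Res\omega_k-\eta_k\psi(0)-\eta_k\eta_l .
\]
By \eqref{e.omega}, the first term is obtained from $H(y,t)$ by replacing each monomial $y^ut^v$ with $C_{\lambda_k+u}(k)\,C_{\lambda_l+v}(l)$. Also $\Res\omega_k=C_{\lambda_k}(k)$ and $\psi(0)=C_{\lambda_l}(l)$. Hence $m'_{kl}=m_{kl}$.
\end{proof}

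\section{Type B degeneracy loci}\label{s.B}

Let $V$ have rank $2n+1$ and a nondegenerate quadratic form. The isotropic bundles $E_i$ and $F_i$ have ranks $n+1-p_i$ and $n+1-q_i$, and \eqref{e.vex} holds. We keep $\lambda_k=p_i+q_i-1+k_i-k$. In both orthogonal types, we have
\begin{equation}\label{e.orth}
 \lambda_k=\mu_k+\bar k-k,\qquad\text{and we set}\qquad g_k(t)=\frac{(1-\beta t)^{r-k-\lambda_k+1}}{2-\beta t}.
\end{equation}

As in \cite{a}, assume there is a maximal isotropic subbundle $F\supseteq F_s$, and let $M=F^\perp/F$. Since $M^{\otimes2}$ is trivial, $c_1(M)(2+\beta c_1(M))=0$, so $c_1(M)=0$ once $2$ is inverted. The classes $c(V-E_i-F_i-M)$ used in \cite{a} are therefore equal to our $c(k)$.

\begin{thm}\label{t.B}
In $CK^*(X)[\frac12]$, we have $[\Omega_\triple]=\Pf(m_{kl})$, with entries given by \eqref{e.mC} for the series $g_k$ of \eqref{e.orth}.
\end{thm}

\begin{proof}
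This time $\bD$ is cut out by a section of $\Sym^2D_s^*$. Its characters are those of $\bigwedge^2D_s^*$ together with $a_1^{-2},\ldots,a_r^{-2}$. So the codimension is $\sum(\mu_k+\bar k)-\binom{r+1}2=|\lambda|$, and each term of the sum acquires the further factor
\[
 \prod_k\frac{1}{1-a_k^2}=\prod_k\frac{z_k^2}{t_k(2+t_k)}.
\]
The factor belonging to $a_k$ is now
\[
 \frac{z_k^{r+1-\mu_k-\bar k}}{2+t_k}\;t_k^{\bar k-k-1}\rho_k(a_k)=w_k(a_k),
\]
so \eqref{e.sumH} holds again.

The trivial character occurs in $V$, but in no isotropic coordinate subspace. Hence $t$ divides the numerator of $P_k$, and $\omega_k=g_k\,t^{\bar k-k-1}P_k$ has no pole at $0$. Lemma~\ref{l.pf} applies with all $\eta_k=0$.
\end{proof}

\section{Type D degeneracy loci}\label{s.D}

Finally, let $V$ have rank $2n$ and a nondegenerate quadratic form. The isotropic bundles $E_i$ and $F_i$ have ranks $n-p_i$ and $n-q_i$, and \eqref{e.vex} holds. Set $\lambda_k=p_i+q_i+k_i-k$, and take $g_k$ from \eqref{e.orth}.

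Following \cite[\S4]{a}, we choose maximal isotropic subbundles $E\supseteq E_s$ and $F\supseteq F_s$, and understand $\Omega_\triple$ as the closure of the locus where all the rank conditions are equalities. The parity of $\dim(E\cap F)$ is constant on $X$. When $p_s=q_s=0$, the definition requires it to be that of $r$, and we assume this.

Let $\gamma$ be the square root of $\sum_m\beta^mc_m(V-E-F)$ which is $1$ modulo $\beta$. With $2$ inverted it is unique, and is given by the binomial series. For $k$ in the $i$th block, the {\bf Euler class} $e(k)$ has the single nonzero component
\[
 e_{p_i+q_i}(k)=(-1)^{\dim(E\cap F)}\,\gamma\;c_{p_i+q_i}(E/E_i+F/F_i).
\]
In particular, $e_{\lambda_k}(k)=0$ unless $k=\bar k$. Let $\delta_k$ be the operator which fixes $c(k)$ and sends $e(k)$ to zero.

\begin{thm}\label{t.D}
In $CK^*(X)[\frac12]$, we have $[\Omega_\triple]=\Pf(m_{kl})$, where
\begin{align*}
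 m_{kl}&=\frac{1-\delta_k\delta_lR_{kl}}{1+\delta_k\delta_l(R_{kl}-\beta T_k)}\;g_k(\delta_kT_k)\,g_l(\delta_lT_l)\\
 &\qquad\cdot\big(c_{\lambda_k}(k)-e_{\lambda_k}(k)\big)\big(c_{\lambda_l}(l)+e_{\lambda_l}(l)\big)\qquad(0<k<l),\\
 m_{0l}&=g_l(\delta_lT_l)\cdot\big(c_{\lambda_l}(l)-e_{\lambda_l}(l)\big).
\end{align*}
\end{thm}

The first operator acts as $H(T_k,T_l)$ on terms without an Euler class, and as the identity on the others. The operator $g_k(\delta_kT_k)$ multiplies $e(k)$ by $g_k(0)=\frac12$. So these are exactly the entries \eqref{e.m}, with $\eta_k=\frac12e_{\lambda_k}(k)$.

\begin{proof}
Formula \eqref{e.sumH} holds by the same computation as in type B. (If $r=n$, take $\bD$ to be the component containing $Y$. The parity assumption ensures that $\Gamma$ maps to it.) By Lemma~\ref{l.pf}, it remains to show that $\omega_k=g_k\,t^{\bar k-k-1}P_k$ has residue $\frac12e_{\lambda_k}(k)$ at $0$.

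If $k<\bar k$, both are zero. If $k=k_i$, the residue is $\frac12P_k(0)$, and
\[
 P_k(0)=\ctop(V-E_i-F_i)=\ctop(V-E-F)\;c_{p_i+q_i}(E/E_i+F/F_i).
\]
Each of $E$ and $F$ contains exactly one character from each pair $\{a,a^{-1}\}$, so $V-E-F=\sum_{a\in E\cap F}(a^{-1}-a)$. Since $\beta=-1$ and $1-c_1(a)=z_a$, this gives $\gamma^2=\prod_{a\in E\cap F}z_a^{-2}$, and so $\gamma=\prod_{a\in E\cap F}z_a^{-1}$. Therefore
\[
 \ctop(V-E-F)=\prod_{a\in E\cap F}\frac{1-z_a^{-1}}{1-z_a}=\prod_{a\in E\cap F}(-z_a^{-1})=(-1)^{\dim(E\cap F)}\gamma,
\]
and $P_k(0)=e_{\lambda_k}(k)$.
\end{proof}

\begin{remark}\label{r.sign}
For even $r$, our entries are those of \cite[Theorem 4]{a}. For odd $r$, the entries printed there have $-e$ in place of $e$. This is a misprint. Take $r=1$, $p_1=q_1=0$, and $\dim(E\cap F)$ odd, so that $\Omega_\triple=X$. At $\beta=0$ we have $e_0=-1$, so the printed entry $\frac12(c_0+e_0)$ is $0$, while ours is $1$.

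The formula actually proved in \cite{a} is a raising operator expression in the classes $c(l)+(-1)^le(l)$. Expanding its operators $\delta_l$, it reads
\[
 \sum_{J\subseteq\{1,\ldots,r\}}\ \prod_{l\notin J}(-1)^l\eta_l\ \prod_{\substack{k<l\\ k,l\in J}}H(T_k,T_l)\cdot\prod_{k\in J}C_{\lambda_k}(k).
\]
This also follows from \eqref{e.sumH}, and so agrees with Theorem~\ref{t.D}. Instead of using Schur's identity, sum over $a_r,a_{r-1},\ldots,a_1$ in turn. At the step for $a_l$ we may assume $a_1,\ldots,a_{l-1}$ are distinct, and we apply \eqref{e.res} to $f(t)\,\omega_l(t)\prod_{k<l}H(t_k,t)$, where $f$ is the power series produced by the earlier steps. As in Lemma~\ref{l.pf}, there are no new poles. Since $H(t_k,0)=-1$ and $H(0,t)=1$, subtracting the residue at $0$ contributes $(-1)^l\eta_l$ and removes every factor $H$ involving $l$. With all $\eta_l=0$, this also gives the raising operator formulas of types B and C.
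\end{remark}

\appendix
\section{The universal case}\label{s.app}

\subsection{Standard facts}
Let $G$ be $GL_n$, $Sp_{2n}$, $SO_{2n+1}$, or $SO_{2n}$, with maximal torus $\TT$. The standard representation has weight vectors $v_1,\ldots,v_n$. Outside type A it also has their duals $v_1^*,\ldots,v_n^*$, with the inverse characters, and in type B it has one invariant vector. Let $F_i$ be spanned by the first $\rk F_i$ of the $v_j$, and in types B and D let $F$ be spanned by all of them.

Let $\Fl=G/P$ be the variety of flags $E_\bullet$ of the given ranks, isotropic outside type A. In type D we include $E$ in the flag, and take the component where $\dim(E\cap F)$ has the given parity. (Including $E$ replaces the universal locus by its preimage under a smooth map, so it does not change $[\Omega_\triple]$.) The locus $\Omega\subseteq\Fl$ is stable under a Borel subgroup. Being the image of the irreducible variety $Z$, it is a Schubert variety unless it is empty.

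We quote the following results.
\begin{enumerate}[(a)]
\item If $\pi\colon Z\to\Omega$ is a birational morphism from a smooth projective variety to a Schubert variety, then $R\pi_*\OO_Z=\OO_\Omega$. See \cite[\S3.4]{bk}, and \cite{cr} for independence of the resolution in positive characteristic.

\item Let $\pi\colon Z\to W$ be an equivariant map of smooth projective $\TT$-varieties with finitely many fixed points. For $x\in W^\TT$,
\[
 (\pi_*[\OO_Z])|_x=\sum_{z\in Z^\TT,\ \pi(z)=x}\frac{\ctop(\cT_xW)}{\ctop(\cT_zZ)}.
\]
This is the localization formula \cite{n,th}.

\item The $R(\TT)$-module $K_\TT(\Fl)$ is free of finite rank, by the Bruhat decomposition. By the localization theorem \cite{n,th}, restriction to the fixed points is therefore injective.
\end{enumerate}
Of connective $K$-theory we use only the formal properties: pullbacks, Chern classes, homotopy invariance, the exact sequence for a closed subset, and generation over $\ZZ[\beta]$ by classes of subvarieties. See \cite{cai}, or \cite[Appendix A]{a} for varieties which are not quasi-projective.

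\subsection{Two lemmas}
The first lemma is the usual passage to a classifying space (cf.\ \cite{totaro}). In types B and D, invert $2$ throughout.

\begin{lemma}\label{l.reduce}
Let $\Phi$ be a power series over $\ZZ[\beta]$ in the Chern classes of the given bundles, homogeneous of degree $\codim(\Omega,\Fl)$, or of any degree if $\Omega$ is empty. Suppose that at $\beta=-1$ we have $\Phi|_x=[\OO_\Omega]|_x$ in $\Lambda$, for all $x\in\Fl^\TT$. Then $[\Omega_\triple]=\Phi$ on every $X$.
\end{lemma}

\begin{proof}
In type B, first tensor all the bundles with $M$. This changes neither the locus nor the Chern classes, and it trivializes the quadratic bundle $F^\perp/F$.

We may make any smooth base change which is injective on $CK_*$. Use projective bundles to complete the flag $F_\bullet$, and affine bundles to split it. Then $(V,F_\bullet)$ is associated to a principal $\TT$-bundle, given by line bundles $L_1,\ldots,L_n$.

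Next, replace $X$ by the complement of the zero section in $L_1^{\oplus(d+1)}$, where $d=\dim X$. The kernel of pullback is the image of $c_1(L_1)^{d+1}$, which is zero. The new variety is a $\mathbb G_m$-bundle over $X\times\PP^d$, and on it $L_1$ is the pullback of $\OO(1)$. Doing this for each $L_j$ in turn, we may assume $(V,F_\bullet)$ is pulled back along a flat map to a product of projective spaces. The class of the universal locus is then a flat pullback too. So it suffices to prove $[\bOm]=\Phi$ for the universal locus $\bOm$ in the flag bundle $\bX$ over this product.

The smooth variety $\bX$ is paved by affine spaces. The closures of the cells generate $CK_*(\bX)$ over $\ZZ[\beta]$, and they give a basis of $K(\bX)$. A homogeneous identity can therefore be tested in $K(\bX)_\QQ$, at $\beta=-1$.

The natural homomorphism $K_\TT(\Fl)\to K(\bX)_\QQ$ preserves Chern classes and sends $[\OO_\Omega]$ to $[\OO_{\bOm}]$. It sends each $t_a$ to a nilpotent element, so it extends continuously to $\widehat K=K_\TT(\Fl)\otimes_{R(\TT)}\Lambda$. By (c) and flatness, $\widehat K$ embeds in $\prod_x\Lambda$, and by the Artin--Rees lemma it has the induced topology. Hence $\Phi$ converges to $[\OO_\Omega]$ in $\widehat K$, and the result follows.
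\end{proof}

The second lemma is essentially the construction of the vexillary permutation of a triple \cite{af1}. Its hypothesis holds whenever $Z$ is nonempty.

\begin{lemma}\label{l.point}
If $k_i\leq\min(\rk E_i,\rk F_i)$ for all $i$, then some point of $\Fl$ has $\dim(E_i\cap F_i)=k_i$ for all $i$.
\end{lemma}

\begin{proof}
We place basis vectors in slots $1,\ldots,\rk E_s$, and let $E_i$ be spanned by the first $\rk E_i$ slots. For $i=1,\ldots,s$ in turn, put $m=k_i-k_{i-1}$. Take the last $m$ empty slots of $E_i$ and the last $m$ unused vectors $v_j$ of $F_i$, and match them in opposite orders.

Suppose $i\geq2$. If the $u$th slot from the end belongs to $E_{i-1}$, then $u>\rk(E_i/E_{i-1})$. If its vector belongs to $F_{i-1}$, then $m+1-u>\rk(F_i/F_{i-1})$. By \eqref{e.vex}, these cannot both happen. So step $i$ adds $m$ vectors to $E_h\cap F_h$ for $h\geq i$, and none for $h<i$.

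Fill the remaining slots with vectors outside $F_s$. In type A use the $v_j$ with $j>\rk F_s$, of which there are enough because $\lambda_r\geq0$. In the other types use the duals of unused $v_j$, which keeps $E_s$ isotropic.

In type D we must also extend $E_s$ to a maximal isotropic $E$ in the prescribed family. If $\rk E_s<n$, both families are available. If $\rk F_s<n$, exchanging $v_n$ and $v_n^*$ switches the families and fixes every $F_i$. Otherwise $\dim(E\cap F)=r$, which has the prescribed parity.
\end{proof}

\end{document}
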